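\documentclass[12pt,oneside]{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\preper}{preper}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Dynamical Canonical Heights and Hankel Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Habegger and Schmidt bounded the canonical height of a wandering point
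  from below by a multiple of the inverse square of its degree, for a
  class of postcritically finite polynomials whose degree is a power of
  a prime $p$. They deduced this from a bound of Schinzel--Zassenhaus
  type. We give a short proof of both bounds. It involves no trees, no
  core entropy, and no estimates for the transfinite diameter. These are
  replaced by the observation that the Hankel determinants of Dimitrov's
  power series can be made divisible by a high power of $p$. The
  constants are explicit, and the two bounds turn out to need no
  hypothesis on hyperbolicity, ramification, or the barycenter.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

According to the Dynamical Lehmer Conjecture, see
Conjecture~3.25~\cite{Sil}, the canonical height of an algebraic point
with infinite orbit is at least a positive constant divided by the degree
of the point. Habegger and Schmidt~\cite{HS24,HS26} obtained such a bound,
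with the square of the degree, for certain polynomials. They built on
Dimitrov's proof~\cite{Dim} of the Schinzel--Zassenhaus Conjecture. The
purpose of this paper is to give a simpler proof of the main theorem
of~\cite{HS26}.

We first fix some terminology. Let $F$ be a number field with ring of
integers $\cO_F$ and algebraic closure $\overline F$. Let $f\in F[T]$ have
degree $d\ge 2$ and write $f^{(n)}$ for its $n$-th iterate, with
$f^{(0)}=T$. A point of $\overline F$ is \emph{preperiodic} if its orbit
under $f$ is finite and \emph{wandering} if not. The polynomial $f$ is
\emph{postcritically finite} if every root of $f'$ is preperiodic. The
canonical height, whose definition we recall below, is denoted by
$\hat h_f$.

We begin with the unicritical case.

\begin{theorem}
  \label{thm:unicritical}
  Let $d\ge 2$ be a prime power and let $b$ be an algebraic number for
  which $0$ is preperiodic under $f=T^d+b$. There is $c(f)>0$ such that
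  $\hat h_f(\alpha)\ge c(f)/[\IQ(\alpha):\IQ]^2$ for every wandering
  algebraic number $\alpha$.
\end{theorem}

Let $L/F$ be a finite extension and $\alpha\in L$. The \emph{local
canonical height} at a place $v$ of $L$ and the \emph{canonical height}
are
\begin{equation}
  \label{def:heights}
  \lambda_{f,v}(\alpha)=\lim_{n\to\infty}
  \frac{\log\max\{1,|f^{(n)}(\alpha)|_v\}}{d^n}
  \quad\text{and}\quad
  \hat h_f(\alpha)=\sum_{v}\frac{d_v}{[L:\IQ]}\lambda_{f,v}(\alpha),
\end{equation}
with the normalizations of Section~\ref{sec:notation}.
Theorem~\ref{thm:unicritical} is an instance of the next result.

\begin{theorem}
  \label{thm:height}
  Let $F$ be a number field and let $f\in\cO_F[T]$ be monic,
  postcritically finite, and of prime power degree $d\ge 2$. There is
  $c(F,f)>0$ such that every wandering $\alpha\in\overline F$ satisfies
  \begin{equation*}
    \hat h_f(\alpha)\ge\frac{c(F,f)}{[F(\alpha):F]^2}.
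  \end{equation*}
\end{theorem}

This in turn follows from a dynamical Schinzel--Zassenhaus bound.

\begin{theorem}
  \label{thm:local}
  Let $F$ and $f$ be as in Theorem~\ref{thm:height}. There is $c(F,f)>0$
  such that every wandering algebraic integer $\alpha$ in a finite
  extension $L$ of $F$ satisfies
  \begin{equation*}
    \max_{v\in M_L^\infty}\lambda_{f,v}(\alpha)\ge\frac{c(F,f)}{[L:F]}.
  \end{equation*}
\end{theorem}

These statements contain Theorems~1.1, 1.2, and 1.3~\cite{HS26},
respectively. There, $0$ is periodic in the first theorem. In the other
two it is assumed that $f$ is hyperbolic at some complex embedding, that
its barycenter is integral, and that the prime $p$ dividing $d$ is
unramified in $F$. The central result behind all three is
Theorem~6.1~\cite{HS26}, which allows ramification at the cost of a larger
exponent and also bounds the orbits of preperiodic points. All of it is
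contained in Theorem~\ref{thm:main} below, where the constant is explicit.

Two recent papers are closely related. Mello~\cite{Mel} proved a height
bound of the shape $[F(\alpha):F]^{-1-o(1)}$ for a class of polynomials
that includes ours. This is stronger than Theorem~\ref{thm:height}, but it
does not imply Theorem~\ref{thm:local}. His proof adapts Dobrowolski's
method and requires a $p$-adic study of ramification and of
superattracting cycles. Hao~\cite{Hao} proved the analog of
Theorem~\ref{thm:local} for some Lubin--Tate polynomials that are not
postcritically finite, using the archimedean construction of~\cite{HS24}.

Let us recall Dimitrov's strategy, which we also follow. One attaches to
$\alpha$ two monic polynomials $P$ and $Q$ of the same degree $D$, whose
roots are conjugates of two iterates of $\alpha$. A congruence between $P$
and $Q$ shows that $\phi=(Q/P)^{1/p}$ is a power series in $1/X$ with
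integral coefficients. By P\'olya's method, $\phi$ is rational if it
continues analytically to the complement of a set of transfinite diameter
less than $1$. The natural candidate is a sublevel set of the local
canonical height, but its transfinite diameter is slightly larger than
$1$. So a factor of the shape $e^{-c/D}$ must be saved somewhere.
In~\cite{Dim,HS24,Hao} the saving comes from Dubinin's theorem on
star-shaped trees. In~\cite{HS26} it comes from subtrees of preimages of
the Hubbard tree. Their construction and analysis take up Sections~2, 3,
and~4 and the appendix of that paper.

We keep the natural candidate and make the saving at the prime $p$. Say
$p=2$. The congruence $P\equiv Q \pmod 4$ suffices for integrality, but by
iterating a little further we can arrange $Q=P+8B$. Then
\begin{equation*}
  \phi=1+4\,\frac BP-8\,\frac{B^2}{P^2}+32\,\frac{B^3}{P^3}-\cdots,
\end{equation*}
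and $P^n\phi$ is congruent to a polynomial modulo $2^{n+1}$. Row
operations now show that the $N\times N$ Hankel determinant of $\phi$
contains at least $N(N-1)/(2D)$ factors $2$. This is a saving of exactly
the required order.

In geometric terms, $\phi$ continues $p$-adically to the outside of a
lemniscate around the roots of $P$. The P\'olya--Bertrandias Theorem,
Th\'eor\`eme~5.4.6~\cite{Ami}, allows for such domains, and our
Proposition~\ref{prop:rational} is in essence a special case of it. What
appears to be new is the use of this $p$-adic continuation in the
Schinzel--Zassenhaus problem. We prove the proposition directly. Beyond
basic algebra and function theory, the proofs quote just two classical
facts: Kronecker's rationality criterion and the existence of the
B\"ottcher coordinate.

The congruences we use go back to Smyth~\cite{Smy} and Arnold~\cite{Arn}
for power maps. Dynamical versions are in~\cite{HS24,HS26}. Versions whose
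modulus grows along the orbit are in Section~3~\cite{Mel} and
Lemma~2.1~\cite{Hao}. We need the modulus to gain a full factor $d$ at
each step, and we get this by differentiating a determinant. Epstein's
integrality theorem and the Witt vector computations used in~\cite{HS26}
are not required. The device of stopping at the first iterate where the
modulus overtakes the multiplicity of the roots appears in the proof of
Proposition~2.11~\cite{Hao}.

Section~\ref{sec:hankel} contains the rationality statement and
Section~\ref{sec:congruence} the congruences. The theorems are proved in
Section~\ref{sec:proofs}, and Section~\ref{sec:examples} lists some
numerical constants.

\subsection{Notation}
\label{sec:notation}

We write $\IN=\{1,2,\ldots\}$ and let $\ord_p$ be the $p$-adic valuation
on $\IQ$. A congruence modulo $m\in\IN$ between polynomials over $\cO_F$
is meant coefficientwise, modulo $m\cO_F$. For a place $v$ of a number
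field $L$, the absolute value $|\cdot|_v$ extends a standard absolute
value of $\IQ$, and $d_v$ is the local degree over $\IQ$. The archimedean
places form the set $M_L^\infty$.

Let $g\in\IC[T]$ have degree $d\ge2$. The limit in (\ref{def:heights}),
taken with the complex absolute value, defines
$\lambda_g\colon\IC\to[0,\infty)$ with $\lambda_g\circ g=d\lambda_g$. It
vanishes on the \emph{filled Julia set} $K_g$, the set of points with
bounded orbit. As in~\cite{HS26}, we call $g$ \emph{hyperbolic} if for
some $m\in\IN$ we have $|(g^{(m)})'|>1$ on the Julia set $\partial K_g$.

\section{Bounding the Hankel Determinants}
\label{sec:hankel}

There is no dynamics in this section. Let $F$ be a number field and $p$ a
prime.

\begin{defi}
  \label{def:small}
  Let $t\in\IR$. A finite set $S\subset\IC$ is called $t$-small if there
  is an injective holomorphic map
  $\psi\colon\{w\in\IC:|w|>e^t\}\to\IC\ssm S$ with $\psi(w)=w+O(1)$ as
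  $w\to\infty$.
\end{defi}

For example, a finite subset of the disk $|z|\le e^t$ is $t$-small. Our
aim is the following statement.

\begin{proposition}
  \label{prop:rational}
  Let $q$ be a power of $p$, let $s\in\IN$, and set
  $\gamma=s-\frac1{p-1}\ge0$. Let $P,Q\in\cO_F[X]$ be monic of degree
  $D\ge1$ with $P\equiv Q\pmod{p^sq}$. For each embedding
  $\sigma\colon F\to\IC$ suppose that the set of roots of $\sigma(PQ)$ is
  $t_\sigma$-small. If
  \begin{equation}
    \label{eq:hyp}
    \frac{1}{[F:\IQ]}\sum_\sigma t_\sigma<\frac{\gamma\log p}{2D},
  \end{equation}
  then $Q/P$ is a $q$-th power in $F(X)$.
\end{proposition}

\subsection{The Power Series}

\begin{lemma}
  \label{lem:binomial}
  Let $m,s\in\IN$ and $\gamma=s-\frac1{p-1}$. Write
  $(1+p^smY)^{1/m}=\sum_{u\ge0}c_uY^u$ for the binomial series. Then
  $\ord_p(c_u)\ge\max\{s,\gamma u\}$ for all $u\ge1$. If $m$ is a power of
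  $p$, then all $c_u$ lie in $\IZ$.
\end{lemma}
\begin{proof}
  For $u\ge 1$ we have
  \begin{equation*}
    c_u=\binom{1/m}{u}(p^sm)^u=\frac{p^{su}}{u!}\prod_{j=0}^{u-1}(1-jm)
    \quad\text{and}\quad \ord_p(u!)\le\frac{u-1}{p-1}.
  \end{equation*}
  So $\ord_p(c_u)\ge s+\gamma(u-1)$, and the first claim follows from
  $0\le\gamma\le s$. If $\ell\nmid m$ is a prime, then $1/m\in\IZ_\ell$
  and hence $\binom{1/m}{u}\in\IZ_\ell$. This gives the second claim.
\end{proof}

For the rest of this section we work in the setting of
Proposition~\ref{prop:rational}. Write $Q=P+p^sqB$ with $B\in\cO_F[X]$. As
$\deg B<D$ and $P$ is monic, $B/P$ lies in $X^{-1}\cO_F[[1/X]]$. We take
$m=q$ in Lemma~\ref{lem:binomial} and define
\begin{equation*}
  \phi=\sum_{u\ge0}c_u\Bigl(\frac BP\Bigr)^u=\sum_{n\ge0}a_nX^{-n}
  \in\cO_F[[1/X]].
\end{equation*}
This is the unique series in $F[[1/X]]$ with constant term $1$ and
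$\phi^q=Q/P$. Its \emph{Hankel determinants} are
$H_N=\det(a_{i+j+1})_{0\le i,j<N}\in\cO_F$. Kronecker's criterion, see
Chapter~I~\cite{Sal} or Chapter~5~\cite{Ami}, states that a series
$\sum a_nX^{-n}\in F[[1/X]]$ lies in $F(X)$ if and only if these
determinants vanish for all large $N$.

Let $\res$ denote the coefficient of $X^{-1}$ in a Laurent series in
$1/X$, so that $a_{i+j+1}=\res(X^iX^j\phi)$. Unitriangular row and column
operations show
\begin{equation}
  \label{eq:basis}
  H_N=\det\bigl(\res(U_iV_j\phi)\bigr)_{0\le i,j<N}
\end{equation}
whenever $U_i$ and $V_j$ are monic polynomials of degree $i$ and $j$. The
same holds for $\sigma(H_N)$ and $\sigma(\phi)$ with complex polynomials.
We will make one choice of these polynomials at $p$ and another one at
each $\sigma$.

\subsection{Two Estimates}

The first estimate is the one that replaces the trees.

\begin{lemma}
  \label{lem:padic}
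  For all $N\in\IN$ we have $H_N\in p^\nu\cO_F$ for some integer
  $\nu\ge\gamma N(N-1)/(2D)$.
\end{lemma}
\begin{proof}
  For $i=nD+r$ with $0\le r<D$ we take $U_i=X^rP^n$, and we take
  $V_j=X^j$. If $u\le n$, then $U_iV_j(B/P)^u$ is a polynomial and has no
  term $X^{-1}$. Therefore,
  \begin{equation*}
    \res(U_iV_j\phi)=\sum_{u\ge n+1}c_u\res\bigl(U_iV_j(B/P)^u\bigr).
  \end{equation*}
  The residues on the right lie in $\cO_F$ and only finitely many are
  non-zero. For $u\ge n+1$, Lemma~\ref{lem:binomial} gives
  $\ord_p(c_u)\ge\gamma(n+1)\ge\gamma i/D$. So row $i$ in (\ref{eq:basis})
  is divisible by $p^{\lceil\gamma i/D\rceil}$. We sum the exponents over
  $0\le i<N$.
\end{proof}

The second estimate is a case of P\'olya's inequality~\cite{Pol}. We
include a proof by means of Faber polynomials.

\begin{lemma}
  \label{lem:arch}
  Let $\sigma\colon F\to\IC$ and $R>e^{t_\sigma}$. There is $C>0$ with
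  $|\sigma(H_N)|\le N!\,C^NR^{N(N-1)}$ for all $N\in\IN$.
\end{lemma}
\begin{proof}
  We identify $F$ with $\sigma(F)$. Let $\psi$ be as in
  Definition~\ref{def:small} for the roots of $PQ$, and fix $\rho$ with
  $e^{t_\sigma}<\rho<R$. The function $(Q/P)\circ\psi$ has no zeros or
  poles on the disk $\{|w|>e^{t_\sigma}\}\cup\{\infty\}$. So it has a
  holomorphic $q$-th root $\Phi$ there with $\Phi(\infty)=1$, and
  $\Phi=\phi\circ\psi$ near $\infty$. Every $U\in\IC[X]$ satisfies
  \begin{equation}
    \label{eq:integral}
    \res(U\phi)=\frac1{2\pi\sqrt{-1}}
    \int_{|w|=\rho}U(\psi(w))\,\Phi(w)\,\psi'(w)\,\mathrm{d}w.
  \end{equation}
  Indeed, on a large circle this is the substitution $X=\psi(w)$, and by
  Cauchy's Theorem we may shrink the radius to $\rho$.

  Define $U_i(z)$ by the expansion at $w=\infty$
  \begin{equation*}
    \frac{\psi'(w)}{\psi(w)-z}
    =\sum_{j\ge0}z^j\frac{\psi'(w)}{\psi(w)^{j+1}}
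    =\sum_{i\ge0}\frac{U_i(z)}{w^{i+1}}.
  \end{equation*}
  Since $\psi'(w)/\psi(w)^{j+1}=w^{-j-1}(1+O(1/w))$, each $U_i$ is a monic
  polynomial of degree $i$. Let $z=\psi(w_0)$ with $|w_0|=\rho$. As $\psi$
  is injective, the left-hand side is holomorphic on $|w|>\rho$. By
  compactness it is bounded on $|w|=R$, uniformly in $w_0$. Cauchy's
  estimate gives $U_i(\psi(w_0))=O(R^i)$, uniformly in $i$ and $w_0$. So
  $|\res(U_iU_j\phi)|\le CR^{i+j}$ by (\ref{eq:integral}), with $C$
  independent of $i$ and $j$. We conclude by expanding (\ref{eq:basis}),
  with $V_j=U_j$, into its $N!$ terms.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rational}]
  By (\ref{eq:hyp}) we can fix $R_\sigma>e^{t_\sigma}$ with
  $\sum_\sigma\log R_\sigma<[F:\IQ]\gamma(\log p)/(2D)$. Suppose $N\ge2$
  and $H_N\ne0$. The norm of a non-zero element of $\cO_F$ has modulus at
  least $1$. So Lemmas~\ref{lem:padic} and~\ref{lem:arch} give
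  \begin{equation*}
    [F:\IQ]\frac{\gamma\log p}{2D}
    \le\sum_\sigma\frac{\log|\sigma(H_N)|}{N(N-1)}
    \le\sum_\sigma\log R_\sigma+O\Bigl(\frac{\log N}{N}\Bigr),
  \end{equation*}
  with an implicit constant independent of $N$. This is impossible for
  large $N$. Kronecker's criterion yields $\phi\in F(X)$, and
  $Q/P=\phi^q$.
\end{proof}

\section{Congruences along the Orbit}
\label{sec:congruence}

In this section $f\in\cO_F[T]$ is monic and postcritically finite of
degree $d=p^e$, where $e\in\IN$. For a monic
$A=\prod_j(X-x_j)\in\cO_F[X]$ and $n\ge0$ we set
\begin{equation*}
  A_n=\prod_j\bigl(X-f^{(n)}(x_j)\bigr)\in\cO_F[X].
\end{equation*}
Clearly $(AB)_n=A_nB_n$ and $(A_n)_r=A_{n+r}$.

\begin{defi}
  A pair $(k,l)\in\IN^2$ is called $(F,f)$-admissible if
  \begin{equation*}
    f^{(k-1)}(0)\equiv f^{(l-1)}(0)\pmod p
    \quad\text{and}\quad
    a^{d^{k-1}}\equiv a^{d^{l-1}}\pmod p\quad\text{for all }a\in\cO_F.
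  \end{equation*}
\end{defi}

This is Definition~5.1~\cite{HS26}, as localizing at $p$ does not change
the ring $\cO_F/p\cO_F$. Since this ring has only finitely many elements
and self-maps, the Pigeonhole Principle provides an admissible pair with
$k<l$.

\begin{proposition}
  \label{prop:congruence}
  Let $(k,l)$ be $(F,f)$-admissible with $k<l$ and let $A\in\cO_F[X]$ be
  monic. Then $A_{n+l-k}\equiv A_n\pmod{pd^{n-k+1}}$ for all $n\ge k-1$.
\end{proposition}

We prepare the proof with two lemmas. Both use that $ix\in d\cO_F$, with
$i\in\IN$ and $x\in\cO_F$, implies $p^{\ord_p(i)}x\in d\cO_F$. This holds
because the prime-to-$p$ part of $i$ is invertible modulo $d$.

\begin{lemma}
  \label{lem:derivative}
  All preperiodic points of $f$ are algebraic integers. Moreover,
  $f'\in d\cO_F[T]$ and $f^{(n)}\equiv T^{d^n}+f^{(n)}(0)\pmod p$ for all
  $n\ge0$.
\end{lemma}
\begin{proof}
  A preperiodic point is a root of $f^{(i)}-f^{(j)}\in\cO_F[T]$ for some
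  $i>j$, and this polynomial is monic. In particular, the roots of the
  monic polynomial $f'/d$ are algebraic integers, so $f'/d\in\cO_F[T]$. If
  $f=\sum f_iT^i$, then $if_i\in d\cO_F$. For $0<i<d$ we have
  $\ord_p(i)<e$ and thus $f_i\in p\cO_F$. So $f\equiv T^d+f(0)\pmod p$,
  and the last claim follows by induction on $n$.
\end{proof}

\begin{lemma}
  \label{lem:raise}
  Let $A,B\in\cO_F[X]$ be monic of the same degree and let $s\in\IN$. If
  $A\equiv B\pmod{p^s}$, then $A_1\equiv B_1\pmod{dp^s}$.
\end{lemma}
\begin{proof}
  The companion matrices of $A$ and $B$ have the form $M_0$ and
  $M_0+p^sW$, where $M_0$ and $W$ have entries in $\cO_F$. With a new
  variable $Z$ and the unit matrix $I$ we set
  \begin{equation*}
    M=M_0+ZW\quad\text{and}\quad
    G(Z)=\det\bigl(XI-f(M)\bigr)=\sum_{i\ge0}g_iZ^i,
  \end{equation*}
  where $g_i\in\cO_F[X]$. Then $G(0)=A_1$ and $G(p^s)=B_1$.

  The adjugate $J$ of $XI-f(M)$ has entries in $\cO_F[X,Z]$ and commutes
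  with $M$. Hence $\tr(JM^iWM^j)=\tr(JM^{i+j}W)$ for all $i,j\ge0$.
  Jacobi's formula for the derivative of a determinant and
  Lemma~\ref{lem:derivative} give
  \begin{equation*}
    \frac{\partial G}{\partial Z}
    =-\tr\Bigl(J\,\frac{\partial f(M)}{\partial Z}\Bigr)
    =-\tr\bigl(Jf'(M)W\bigr)\in d\cO_F[X,Z].
  \end{equation*}
  Let $i\ge1$. Then $d$ divides $ig_i$, and so it divides $p^{i-1}g_i$
  because $\ord_p(i)\le i-1$. As $si\ge s+i-1$, we find that $dp^s$
  divides each term of $B_1-A_1=\sum_{i\ge1}g_ip^{si}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:congruence}]
  Write $A=\sum_ib_iX^i=\prod_j(X-x_j)$ and let $L$ be a splitting field
  of $A$ over $F$. The map $x\mapsto x^{d^n}$ is a ring endomorphism of
  $\cO_L/p\cO_L$. So Lemma~\ref{lem:derivative} implies
  \begin{equation*}
    A_n\equiv\prod_j\bigl(X-f^{(n)}(0)-x_j^{d^n}\bigr)
    \equiv\sum_ib_i^{d^n}\bigl(X-f^{(n)}(0)\bigr)^i\pmod{p\cO_L}.
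  \end{equation*}
  By admissibility, and as $p\cO_L\cap F=p\cO_F$, we get
  $A_{l-1}\equiv A_{k-1}\pmod p$. This is the case $n=k-1$.
  Lemma~\ref{lem:raise} takes us from $n$ to $n+1$.
\end{proof}

The polynomials $A_n$ may have multiple roots even if $A$ is irreducible.
The next lemma lets us remove the multiplicities.

\begin{lemma}
  \label{lem:cancel}
  Let $P,Q\in\cO_F[X]$ be monic of the same degree and let $m,s\in\IN$. If
  $P^m\equiv Q^m\pmod{p^{s+\ord_p(m)}}$, then $P\equiv Q\pmod{p^s}$.
\end{lemma}
\begin{proof}
  Let $\cO$ be obtained from $\cO_F$ by inverting all integers coprime to
  $p$. By hypothesis, $(Q/P)^m=1+p^smY$ with $Y\in X^{-1}\cO[[1/X]]$. An
  $m$-th root with constant term $1$ is unique in $F[[1/X]]$. So
  $Q/P=\sum_uc_uY^u\in1+p^s\cO[[1/X]]$ by Lemma~\ref{lem:binomial}. On
  multiplying by $P$ we see that the coefficients of $Q-P$ lie in
  $p^s\cO\cap\cO_F=p^s\cO_F$.
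\end{proof}

\section{Proof of Main Results}
\label{sec:proofs}

The orbit of a preperiodic point $\alpha$ ends in a cycle. We write
$\per(\alpha)$ for the length of this cycle and $\preper(\alpha)$ for the
number of steps needed to reach it. The results of the introduction all
follow from the next theorem.

\begin{theorem}
  \label{thm:main}
  Let $F$ be a number field and $p$ a prime. Let $f\in\cO_F[T]$ be monic
  and postcritically finite of degree $d=p^e$, with $e\in\IN$, and let
  $(k,l)$ be $(F,f)$-admissible with $k<l$. Let $\alpha\in\overline F$ be
  an algebraic integer and $D=[F(\alpha):F]$.
  \begin{enumerate}
  \item[(i)] If $\alpha$ is wandering, then
    \begin{equation*}
      \max_{v\in M^\infty_{F(\alpha)}}\lambda_{f,v}(\alpha)
      \ge\frac{\log p}{2p^2d^l}\cdot\frac1D.
    \end{equation*}
  \item[(ii)] Suppose that $\sigma_0(f)$ is hyperbolic for some
    $\sigma_0\colon F\to\IC$, or that $p$ is odd. If $\alpha$ is
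    preperiodic, then
    \begin{equation*}
      d^{\frac{\preper(\alpha)}{k}-1}\le D
      \quad\text{and}\quad\per(\alpha)\le(l-k)D.
    \end{equation*}
  \end{enumerate}
\end{theorem}

\begin{remark}
  Theorem~6.1~\cite{HS26} has the bound $c/D^k$ in (i) and the same bounds
  in (ii). For $p=2$ some hypothesis is needed in (ii), as $f=T^2-2$ and
  $\alpha=0$ show. This example is from~\cite{HS26}, where a separate
  result, Theorem~6.3, gives (ii) whenever $f$ is not conjugate to a
  Chebyshev polynomial up to sign. We do not reprove that variant for
  $p=2$.
\end{remark}

We need one fact from complex dynamics, see Theorem~9.5 and
Definition~9.6~\cite{Mil}. Let $g\in\IC[T]$ be monic of degree at least
$2$ with all critical points in $K_g$. Then the inverse of the B\"ottcher
coordinate is a biholomorphic map
\begin{equation}
  \label{eq:boettcher}
  \psi_g\colon\{|w|>1\}\to\IC\ssm K_g
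  \quad\text{with}\quad\psi_g(w)=w+O(1),\quad
  \lambda_g(\psi_g(w))=\log|w|.
\end{equation}

Part (ii) of the following lemma is used only for preperiodic points when
$p=2$. Its proof is an interior variation in the manner of
Schiffer~\cite{Sch}.

\begin{lemma}
  \label{lem:small}
  Let $g\in\IC[T]$ be monic, postcritically finite, and of degree at least
  $2$. Let $S\subset\IC$ be finite and non-empty.
  \begin{enumerate}
  \item[(i)] If $t\ge0$ and $\lambda_g\le t$ on $S$, then $S$ is
    $t$-small.
  \item[(ii)] If $g$ is hyperbolic and $S\subset K_g$, then $S$ is
    $t$-small for some $t<0$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (i) we restrict the map (\ref{eq:boettcher}) to $|w|>e^t$.

  In (ii), a critical point of $g$ lies in $K_g$ but, by hyperbolicity,
  not on $\partial K_g$. So $K_g\ssm S$ contains an open disk $\Delta$,
  with center $a$ say. The rational function
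  \begin{equation*}
    h(z)=(z-a)\prod_{x\in S}\frac{z-x}{z-a}=z+O(1)
  \end{equation*}
  has bounded derivative on $\IC\ssm\Delta$. Any two points $z,z'$ of
  $\IC\ssm\Delta$ are joined within this set by a path of length at most
  $\frac\pi2|z-z'|$. So $h$ is Lipschitz there, and
  $\theta(z)=z-\epsilon h(z)$ is injective on $\IC\ssm\Delta$ for some
  $\epsilon\in(0,1)$. As $\theta$ fixes each point of $S$, the set
  $\theta(\IC\ssm K_g)$ does not meet $S$. The map
  $w\mapsto\theta(\psi_g(w/(1-\epsilon)))$ shows that $S$ is
  $\log(1-\epsilon)$-small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $A\in\cO_F[X]$ be the minimal polynomial of $\alpha$ over $F$. For
  $n\ge0$ set $m_n=[F(\alpha):F(f^{(n)}(\alpha))]$. This sequence is
  non-decreasing and bounded by $D$.

  In each part we will choose some $n\ge k$. Given $n$, we write $m=m_n$,
  we let $P\in\cO_F[X]$ be the minimal polynomial of $f^{(n)}(\alpha)$
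  over $F$, and we set $Q=P_{l-k}$. Then
  \begin{equation}
    \label{eq:PQ}
    A_n=P^m,\quad A_{n+l-k}=Q^m,\quad\text{and}\quad\deg P=\deg Q=D/m.
  \end{equation}
  There are two possibilities.
  \begin{enumerate}
  \item[(a)] We have $Q=P$. Then $f^{(l-k)}$ permutes the roots of $P$. So
    $\alpha$ is preperiodic with $\preper(\alpha)\le n$ and
    $\per(\alpha)\le(l-k)D$.
  \item[(b)] We have $Q\ne P$. Then $P\nmid Q$, so the irreducible
    polynomial $P$ has exponent $-1$ in $Q/P$.
  \end{enumerate}
  Note that $\sigma(f)$ is postcritically finite for all
  $\sigma\colon F\to\IC$, so Lemma~\ref{lem:small} applies to it.

  \medskip
  \noindent\textbf{Part (i).} Let $n\ge k$ be minimal with
  $d^{n-k+1}\ge p^2m_n$. Then
  \begin{equation}
    \label{eq:minimal}
    d^{n-k}<p^2m.
  \end{equation}
  This is trivial if $n=k$, and otherwise it follows from minimality and
  $m_{n-1}\le m$. The number $pd^{n-k+1}$ is a power of $p$ that is at
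  least $p^3m$, so it is a multiple of $p^{3+\ord_p(m)}$.
  Proposition~\ref{prop:congruence}, (\ref{eq:PQ}), and
  Lemma~\ref{lem:cancel} yield
  \begin{equation*}
    P\equiv Q\pmod{p^3}.
  \end{equation*}

  Let $\Lambda$ denote the maximum in (i) and let $\sigma\colon F\to\IC$.
  The roots of $\sigma(A)$ are the images of $\alpha$ under the extensions
  of $\sigma$ to $F(\alpha)$, so $\lambda_{\sigma(f)}\le\Lambda$ on them.
  Hence $\lambda_{\sigma(f)}\le d^{n+l-k}\Lambda$ on the roots of
  $\sigma(PQ)$. By Lemma~\ref{lem:small}(i) these roots form a
  $d^{n+l-k}\Lambda$-small set.

  As $\alpha$ is wandering, we are in case (b). So $Q/P$ is not a $p$-th
  power in $F(X)$. We apply Proposition~\ref{prop:rational} with $q=p$ and
  $s=2$, for which $\gamma\ge1$. Its hypothesis (\ref{eq:hyp}) must fail,
  and therefore
  \begin{equation*}
    d^{n+l-k}\Lambda\ge\frac{\log p}{2\deg P}=\frac{m\log p}{2D}.
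  \end{equation*}
  Now (\ref{eq:minimal}) gives $\Lambda\ge(\log p)/(2p^2d^lD)$.

  \medskip
  \noindent\textbf{Part (ii).} We take $n=k$ and use induction on $D$, as
  in~\cite{HS26}. Proposition~\ref{prop:congruence} gives
  $A_k\equiv A_l\pmod{pd}$. We apply Proposition~\ref{prop:rational} to
  $A_k$ and $A_l$ with $q=d$ and $s=1$. The roots of $\sigma(A_kA_l)$ are
  preperiodic and thus lie in $K_{\sigma(f)}$. By
  Lemma~\ref{lem:small}(i) we may take all $t_\sigma=0$. If $p$ is odd,
  then $\gamma>0$ and (\ref{eq:hyp}) holds. If $p=2$, then $\gamma=0$, but
  Lemma~\ref{lem:small}(ii) allows us to take $t_{\sigma_0}<0$, and
  (\ref{eq:hyp}) holds again. So $A_l/A_k=(Q/P)^m$ is a $d$-th power in
  $F(X)$.

  In case (a) both bounds in (ii) are immediate. In case (b) we find
  $d\mid m$, which cannot happen if $D=1$. Then $\beta=f^{(k)}(\alpha)$
  has degree $D/m\le D/d$ over $F$. Moreover,
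  $\preper(\alpha)\le\preper(\beta)+k$ and $\per(\alpha)=\per(\beta)$. The
  induction hypothesis for $\beta$ yields $\per(\alpha)\le(l-k)D$ and
  \begin{equation*}
    d^{\frac{\preper(\alpha)}{k}-1}\le d^{\frac{\preper(\beta)}{k}}
    \le d\,[F(\beta):F]\le D.\qedhere
  \end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
  Fix an admissible pair with $k<l$ and use Theorem~\ref{thm:main}(i). The
  maximum is the same for $L$ as for $F(\alpha)$, and
  $[F(\alpha):F]\le[L:F]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:height}]
  This deduction is the one in~\cite{HS26}. Let $L=F(\alpha)$ and
  $D=[L:F]$. All terms of the sum in (\ref{def:heights}) are non-negative.
  If $\alpha$ is an algebraic integer, we keep one archimedean term and
  obtain $\hat h_f(\alpha)\ge c/([F:\IQ]D^2)$ with $c$ from
  Theorem~\ref{thm:local}. Otherwise $|\alpha|_v>1$ for a finite place $v$
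  of $L$, and then $|\alpha|_v^{d_v}\ge2$. As $f$ is monic with integral
  coefficients, $\lambda_{f,v}(\alpha)=\log|\alpha|_v$. So
  $\hat h_f(\alpha)\ge(\log2)/([F:\IQ]D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unicritical}]
  There are $i>j\ge0$ with $f^{(i)}(0)-f^{(j)}(0)=0$. This is a monic
  equation for $b$ over $\IZ$, so $b$ is an algebraic integer. We apply
  Theorem~\ref{thm:height} with $F=\IQ(b)$ and use
  $[F(\alpha):F]\le[\IQ(\alpha):\IQ]$.
\end{proof}

\section{Examples}
\label{sec:examples}

The table lists some admissible pairs, together with the constant
$(\log p)/(2p^2d^l)$ of Theorem~\ref{thm:main}(i).
\begin{equation*}
  \begin{array}{l|c|c|c}
    f & F & (k,l) & \text{constant}\\ \hline
    T^2 & \IQ & (1,2) & (\log2)/32\\
    T^2-1 & \IQ & (1,3) & (\log2)/64\\
    (T^2-1)^2 & \IQ & (1,3) & (\log2)/512\\
    T^2+\sqrt{-1} & \IQ(\sqrt{-1}) & (2,4) & (\log2)/128
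  \end{array}
\end{equation*}
The first line is the Schinzel--Zassenhaus Conjecture, obtained without
Dubinin's theorem but with a smaller constant than Dimitrov's
$(\log2)/4$. The next two polynomials are examples from~\cite{HS26}. In
the last line, the critical point lands on the repelling cycle
$\{-1+\sqrt{-1},-\sqrt{-1}\}$, so $f$ is not hyperbolic. Moreover, $2$
ramifies in $F$. The height bounds of~\cite{HS26} do not apply to this
polynomial.

\end{document}
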